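\documentclass{amsart}
\usepackage{amssymb,amsbsy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\field}{\boldsymbol{k}}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\DeclareMathOperator{\BCH}{BCH}

\begin{document}
\title[The non-associative Baker-Campbell-Hausdorff formula]
{A short proof of the non-associative Baker-Campbell-Hausdorff formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Baker-Campbell-Hausdorff formula, primitive elements, Eulerian
idempotent, Magnus expansion}
\subjclass[2020]{17A50, 20N05}

\begin{abstract}
We give an elementary proof of the formula of Mostovoy, P\'erez-Izquierdo and
Shestakov for $\log(\exp(x)\exp(y))$ in non-associative variables. On
group-like elements the logarithm agrees with a linear map that kills
symmetrized products. Hence each term of the series can be found by reordering
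the letters of a word, and the formula in degrees at most~4 follows from a short
calculation by hand. The Magnus expansion, valid in all degrees, is obtained
separately by comparing two solutions of one linear differential equation.
\end{abstract}
\maketitle

\section{Introduction}

For two non-associative variables $x$ and $y$, the Baker-Campbell-Hausdorff
series $\BCH_l(x,y)$ is defined by
\[
 \exp_l(\BCH_l(x,y))=\exp_l(x)\exp_l(y),\qquad
 \exp_l(x):=\sum_{n\geq0}\frac1{n!}\underbrace{((xx)\cdots)x}_{n}.
\]
Commutators do not suffice to express this series; one also needs the operations
$\langle\ ;\ ,\ \rangle$ and $\Phi$ of Shestakov and Umirbaev \cite{SU}.
Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} found a recursion of Magnus
type for $\BCH_l(x,y)$ in terms of these operations, and deduced that, modulo
terms of degree at least 5, the series equals
\begin{equation}\label{eq:main}
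\begin{aligned}
 &x+y+\tfrac12[x,y]+\tfrac1{12}[x,[x,y]]-\tfrac13\langle x;x,y\rangle\\
 &-\tfrac1{12}[y,[x,y]]-\tfrac16\langle y;x,y\rangle-\tfrac12\Phi(x;y,y)\\
 &-\tfrac1{24}\langle x;x,[x,y]\rangle-\tfrac1{12}[x,\langle x;x,y\rangle]
   -\tfrac18\langle x,x;x,y\rangle\\
 &+\tfrac1{24}[[x,[x,y]],y]-\tfrac1{24}[x,\langle y;x,y\rangle]
   -\tfrac14\Phi(x,x;y,y)-\tfrac14[x,\Phi(x;y,y)]\\
 &-\tfrac1{24}[\langle x;x,y\rangle,y]-\tfrac1{24}\langle x;[x,y],y\rangle
   -\tfrac16\langle x,y;x,y\rangle+\tfrac1{24}\langle y,x;x,y\rangle\\
 &+\tfrac1{12}[\Phi(x;y,y),y]+\tfrac1{24}\langle y;y,[x,y]\rangle
   -\tfrac1{24}\langle y,y;x,y\rangle-\tfrac16\Phi(x;y,y,y).
\end{aligned}
\end{equation}
Their proof, the only one known to us, uses the divisions in a non-associative
Hopf algebra to establish a Dynkin-Specht-Wever Lemma. That lemma gives the
differential of $\exp_l$, whose inverse leads to a non-linear differential
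equation. This equation is then solved order by order, in a calculation that is
not printed in degree~4.

In this note we prove \eqref{eq:main} without any of these steps
(Theorem~\ref{thm:BCH}). We replace the logarithm by a \emph{linear} map $\pi$
that fixes primitive elements and kills their symmetrized products. A word then
has the same image under $\pi$ as its difference with the average of its
rearrangements, and this difference consists of shorter words. The method works
in every degree (Proposition~\ref{prop:all}). It needs no coefficient of the
logarithm, and no relation among the operations other than skew-symmetry. In
Section~\ref{sec:Magnus} we also prove the Magnus expansion of \cite{MPS}, with
the same coefficients and in the same generality. There we keep the plan of
\cite{MPS}, which is to differentiate the exponential and invert, but the
argument needs neither a Hopf algebra nor the Dynkin-Specht-Wever Lemma. The
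only result we quote is that the Shestakov-Umirbaev operations preserve
primitive elements.

For associative variables $\pi$ is the Eulerian idempotent of Solomon \cite{So},
whose use for the Baker-Campbell-Hausdorff series is classical; see \cite{Lo}.
Non-associative Eulerian idempotents are mentioned, though not used, in the
introduction of \cite{MPS}; for their general setting see \cite{PI18}. The
reordering of letters is the usual straightening behind the
Poincar\'e-Birkhoff-Witt Theorem; compare \cite{PI07} and
\cite[Section~4]{MPSn}. Our contribution is to combine the two into a direct
proof of \eqref{eq:main}. The proof of Lemma~\ref{lem:dexp} adapts the classical
device of differentiating an exponential with the help of an auxiliary
parameter. It is close in spirit to the work of Weingart \cite{We}, who treats
the one-sided linear terms of the series by a parallel transport equation. An
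earlier study of a non-associative Hausdorff series is \cite{GH}.

\subsection{Notation}
The field $\field$ has characteristic zero. We write $\field\{x,y\}$ for the
free unital non-associative algebra on $x,y$ and $\field\{\{x,y\}\}$ for its
completion by degree. Products without parentheses, called \emph{words}, are
left-normed: $abc=(ab)c$ and $a^{n+1}=a^na$. A dot denotes the product of two
words, as in $x^2\cdot y^2=(xx)(yy)$. Results of \cite{MPS} are numbered as in
its arXiv version.

\section{Fundamentals}

\subsection{The Shestakov-Umirbaev operations}
Let $u=(a_1,\dots,a_m)$ be a sequence of elements of a unital algebra. Outside
the arguments of an operation, $u$ stands for the word $a_1\cdots a_m$, which is
$1$ if $m=0$. Inside them, $a^m$ stands for $m$ copies of $a$. A sum involving
$u\1$ and $u\2$ runs over the $2^m$ splittings of $u$ into two complementary
subsequences. The multilinear operations $p$ are defined recursively by
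\begin{equation}\label{eq:p}
 (uv)c-u(vc)=\sum (u\1v\1)\,p(u\2;v\2;c);
\end{equation}
they vanish when $u$ or $v$ is empty. This is the definition used in \cite{MPS},
with the left division multiplied out. Put
\[
 \langle u;a,b\rangle:=p(u;b;a)-p(u;a;b)\quad(m\geq1),\qquad
 \langle\emptyset;a,b\rangle:=-[a,b]=ba-ab.
\]
These brackets are skew-symmetric in $a,b$. The operation
$\Phi(u;b_1,\dots,b_n)$ is the average of $p(u;b_1,\dots,b_{n-1};b_n)$ over all
orderings of the $a_i$ and of the $b_j$. We only need
\[
 \Phi_{m,n}:=\Phi(x^m;y^n)=p(x^m;y^{n-1};y)\qquad(m\geq1,\ n\geq2).
\]
Two consequences of \eqref{eq:p} will be used. Taking $(v,c)=(a,b)$ and
$(v,c)=(b,a)$ and subtracting, we get
\begin{equation}\label{eq:swap}
 uab-uba=\sum u\1\langle u\2;b,a\rangle .
\end{equation}
Taking $u=x^m$, $v=y^n$ and $c=y$, we get
\begin{equation}\label{eq:shift}
 x^m\cdot y^{n+1}=(x^m\cdot y^n)y-\sum_{i=1}^m\sum_{j=1}^n
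 \binom mi\binom nj(x^{m-i}\cdot y^{n-j})\,\Phi_{i,j+1}.
\end{equation}

\subsection{Primitive elements, exponentials and logarithms}
Let $\Delta$ be the homomorphism of unital algebras from $\field\{x,y\}$ to its
tensor square with $\Delta(x)=x\otimes1+1\otimes x$ and
$\Delta(y)=y\otimes1+1\otimes y$, extended to the completions. An element $a$ is
\emph{primitive} if $\Delta(a)=a\otimes1+1\otimes a$. A series $g$ with constant
term $1$ is \emph{group-like} if $\Delta(g)=g\otimes g$. The commutator and the
operations $p$ take primitive values on primitive arguments \cite{SU}, and
therefore so do the brackets and $\Phi$.

A product of group-like elements is group-like. If $a$ is primitive, then
$\Delta(a^n)=\sum_k\binom nk a^k\otimes a^{n-k}$, so $\exp_l(a)$ is group-like.
The series $\exp_l(z)-1=z+\cdots$ has an inverse under composition, which we
write as
\[
 \log_l(1+z)=\sum_\tau\beta_\tau\,\tau(z),\qquad\beta_\tau\in\field,
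\]
where $\tau$ runs over the non-associative monomials of positive degree in $z$.

\section{The Baker-Campbell-Hausdorff formula}

\subsection{The logarithm as a linear map}

\begin{lemma}\label{lem:pi}
There is a degree-preserving linear map $\pi$ of $\field\{x,y\}$, extended to
series degree by degree, such that $\pi(g)=\log_l(g)$ for every group-like $g$.
For primitive $a,a_1,\dots,a_n\in\field\{x,y\}$ with $n\geq2$ it satisfies
\begin{equation}\label{eq:sym}
 \pi(a)=a,\qquad
 \pi\Big(\sum_{\sigma\in S_n}a_{\sigma(1)}\cdots a_{\sigma(n)}\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_z$ be the map that deletes the constant term. For a product of monomials
define $f_{\rho\tau}:=\mu\circ(f_\rho\otimes f_\tau)\circ\Delta$, where $\mu$ is
the multiplication. By induction, $f_\tau$ preserves degrees, vanishes in
degrees below $\deg\tau$, and sends a group-like $g$ to $\tau(g-1)$. So
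$\pi:=\sum\beta_\tau f_\tau$ is well defined and $\pi(g)=\log_l(g)$.

For $a$ primitive and $\lambda\in\field$ we get
$\pi(\exp_l(\lambda a))=\lambda a$. Comparing powers of $\lambda$ gives
$\pi(a)=a$ and $\pi(a^n)=0$ for $n\geq2$. Now take $a=\sum\lambda_ia_i$ and
extract the coefficient of $\lambda_1\cdots\lambda_n$.
\end{proof}

\subsection{Reordering words}

\begin{proposition}\label{prop:all}
The component of $\BCH_l(x,y)$ of degree $m$ in $x$ and $n$ in $y$ is
\[
 Z_{m,n}=\frac{\pi(x^m\cdot y^n)}{m!\,n!}.
\]
For all $m,n$, the rules \eqref{eq:swap}, \eqref{eq:shift} and \eqref{eq:sym}
express it through the brackets and $\Phi$.
\end{proposition}

\begin{proof}
Apply $\pi$ to the group-like element $\exp_l(\lambda x)\exp_l(y)$,
$\lambda\in\field$, and compare degrees and powers of $\lambda$. This gives the
formula.

Call \emph{letters} the elements built from $x,y$ by the brackets and $\Phi$;
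they are primitive. By \eqref{eq:shift} and induction on $n$, the product
$x^m\cdot y^n$ is a linear combination of words in such letters. If $w$ is a
word of length $k\geq2$, with rearrangements $w_\sigma$, then \eqref{eq:sym}
gives
\[
 \pi(w)=\frac1{k!}\sum_{\sigma\in S_k}\pi(w-w_\sigma).
\]
By \eqref{eq:swap}, exchanging two adjacent letters changes a word by a
combination of shorter non-empty words. Hence each $w-w_\sigma$ is such a
combination. Repeating this step we arrive at single letters, which $\pi$ fixes.
\end{proof}

\subsection{The terms of degree at most four}

\begin{theorem}[{\cite[Theorem~3.11]{MPS}}]\label{thm:BCH}
Modulo terms of degree at least $5$, the series
$\log_l(\exp_l(x)\exp_l(y))$ is given by \eqref{eq:main}.
\end{theorem}

\begin{proof}
Write $u\equiv v$ for $\pi(u)=\pi(v)$. By \eqref{eq:sym}, the distinct
rearrangements of a word in two or more primitive letters have sum $\equiv0$. In
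particular $ab\equiv\frac12[a,b]$ for primitive $a,b$. Thus
$Z_{1,1}=\frac12[x,y]$, and the terms in a single variable are just $x$ and $y$.
By \eqref{eq:shift},
\begin{equation}\label{eq:Phi}
\begin{aligned}
 x\cdot y^2&=xyy-\Phi_{1,2},\\
 x^2\cdot y^2&=xxyy-2x\Phi_{1,2}-\Phi_{2,2}
   \equiv xxyy-[x,\Phi_{1,2}]-\Phi_{2,2},\\
 x\cdot y^3&=xyyy-\Phi_{1,2}y-2y\Phi_{1,2}-\Phi_{1,3}
   \equiv xyyy+\tfrac12[\Phi_{1,2},y]-\Phi_{1,3}.
\end{aligned}
\end{equation}
It remains to reorder the words $xxy$, $xyy$, $xxxy$, $xyyy$ and $xxyy$.

\smallskip
\emph{The first four words.} For primitive $a,b$ put $c_1=[a,b]$,
$c_2=\langle a;b,a\rangle$ and $c_3=\langle a,a;b,a\rangle$. By \eqref{eq:swap},
\[
 aab-aba=ac_1+c_2,\qquad aba-baa=c_1a .
\]
Adding these equalities with weights $1,1$, and then with weights $2,1$, gives
\begin{equation}\label{eq:three}
 aab-baa\equiv\langle a;b,a\rangle,\qquad 3\,aab\equiv\tfrac12[a,c_1]+2c_2,
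\end{equation}
whence $3\,baa\equiv\frac12[a,c_1]-c_2$. Likewise,
\begin{align*}
 aaab-aaba&=aac_1+2ac_2+c_3,\\
 aaba-abaa&=ac_1a+c_2a,\\
 abaa-baaa&=c_1aa .
\end{align*}
Add these with weights $1,1,1$, and then with weights $3,2,1$. Since
$aac_1+ac_1a+c_1aa\equiv0$, we obtain
\[
 aaab-baaa\equiv\tfrac12[a,c_2]+c_3,\qquad
 4\,aaab\equiv(aac_1-c_1aa)+2[a,c_2]+3c_3 .
\]
Here $aac_1-c_1aa\equiv\langle a;c_1,a\rangle$ by \eqref{eq:three}, and so
$4\,baaa\equiv\langle a;c_1,a\rangle-c_3$. Taking $(a,b)=(x,y)$ or $(y,x)$ and
using \eqref{eq:Phi}, we find
\begin{align*}
 Z_{2,1}&=\tfrac1{12}[x,[x,y]]+\tfrac13\langle x;y,x\rangle,\\
 Z_{1,2}&=\tfrac1{12}[y,[y,x]]-\tfrac16\langle y;x,y\rangle-\tfrac12\Phi_{1,2},\\
 Z_{3,1}&=\tfrac1{24}\langle x;[x,y],x\rangle+\tfrac1{12}[x,\langle x;y,x\rangle]
   +\tfrac18\langle x,x;y,x\rangle,\\
 Z_{1,3}&=\tfrac1{24}\langle y;[y,x],y\rangle-\tfrac1{24}\langle y,y;x,y\rangle
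   +\tfrac1{12}[\Phi_{1,2},y]-\tfrac16\Phi_{1,3}.
\end{align*}

\emph{The word $xxyy$.} Put $c=[x,y]$, $q=\langle x;y,x\rangle$ and
$r=\langle y;y,x\rangle$. By \eqref{eq:swap},
\begin{align*}
 xxyy-xyxy&=xcy+qy,\\
 xyxy-xyyx&=xyc+xr+yq+\langle x,y;y,x\rangle,\\
 xyyx-yxyx&=cyx,\\
 yxyx-yxxy&=-yxc-xr-yq-\langle y,x;y,x\rangle,\\
 yxyx-yyxx&=ycx+rx .
\end{align*}
Add these with weights $5,4,3,1,1$. The left side is $6\,xxyy$ minus the sum of
the six rearrangements of $xxyy$, so it is $\equiv6\,xxyy$. On the right, the
words of length two give
\[
 5qy+3yq+3xr+rx\equiv[q,y]+[x,r].
\]
The words of length three give $5xcy+4xyc+3cyx-yxc+ycx$. After subtracting twice
the sum of the six rearrangements of $xcy$, this becomes
\begin{multline*}
 2(xcy-cxy)+(xcy-xyc)+3(xyc-yxc)+(cyx-ycx)\\
 =2[x,c]y+x[c,y]+\langle x;y,c\rangle+3cc+[c,y]x
 \equiv[[x,c],y]+\langle x;y,c\rangle .
\end{multline*}
Together with \eqref{eq:Phi}, this yields
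\begin{align*}
 Z_{2,2}={}&\tfrac1{24}\big([[x,c],y]+\langle x;y,c\rangle+[q,y]+[x,r]
   +4\langle x,y;y,x\rangle-\langle y,x;y,x\rangle\big)\\
 &-\tfrac14[x,\Phi_{1,2}]-\tfrac14\Phi_{2,2}.
\end{align*}
By skew-symmetry, the components found are those of \eqref{eq:main}.
\end{proof}

\section{The Magnus expansion}\label{sec:Magnus}

This section is independent of the previous one and does not use $\Delta$. Let
$J$ range over the finite tuples of positive integers, including the empty one.
Write $|J|$ for the sum of the entries and $\Vert$ for concatenation. The
operations $P_J$ and the numbers $m_J$ of \cite{MPS} are determined by
$P_\emptyset(a;b)=b$, $m_\emptyset=1$ and
\[
 P_{(j)\Vert J}(a;b)=\langle a^{j-1};a,P_J(a;b)\rangle,\qquad
 m_{(j)\Vert J}=\frac{m_J}{(j+|J|+1)\,(j-1)!}.
\]
Set $T_a(b):=\sum_Jm_JP_J(a;b)$, for a series $a$ of positive order. Since
$P_I(a;P_J(a;b))=P_{I\Vert J}(a;b)$, the geometric series
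$\sum_l(\mathrm{Id}-T_a)^l$ gives
\begin{equation}\label{eq:inverse}
 T_a^{-1}(b)=\sum_Jn_JP_J(a;b),\qquad
 n_J:=\sum_{J=J_1\Vert\cdots\Vert J_l}(-1)^lm_{J_1}\cdots m_{J_l},
\end{equation}
where the $J_i$ are non-empty and $n_\emptyset=1$.

\begin{lemma}\label{lem:dexp}
In $\field\{\{x,y\}\}$ we have
$\frac{d}{d\varepsilon}\big|_{\varepsilon=0}\exp_l(x+\varepsilon y)
=\exp_l(x)\,T_x(y)$.
\end{lemma}

\begin{proof}
We work in $\field\{x,y\}[[s]]$, with primes denoting $d/ds$. Put
\[
 g:=\exp_l(sx),\quad w:=\sum_Jm_Js^{|J|+1}P_J(x;y),\quad
 K:=\sum_{k\geq0}\frac{s^k}{k!}\langle x^k;x,w\rangle .
\]
Then $g'=gx$, and the recursion for $m_J$ says that $w'=y+K$. Summing
\eqref{eq:swap} over $u=x^k$ with weights $s^k/k!$ gives $gwx-gxw=gK$. Hence
\[
 (gw)'=gxw+gy+gK=(gw)x+gy .
\]
Differentiating the equation $g'=gx$ with respect to $x$ in the direction $y$
shows that
$h:=\frac{d}{d\varepsilon}\big|_{\varepsilon=0}\exp_l(s(x+\varepsilon y))$
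also satisfies $h'=hx+gy$. Both $h$ and $gw$ vanish at $s=0$, so $h=gw$. The
coefficient of $s^n$ is homogeneous of degree $n$, and we may put $s=1$.
\end{proof}

Thus $T_x$ is the map called $\tau^{\exp_l(x)}$ in \cite{MPS}, and
\eqref{eq:inverse} is \cite[Theorem~3.5]{MPS}.

\begin{theorem}[{\cite[Corollary~3.6 and Proposition~3.9]{MPS}}]
\label{thm:Magnus}
The equation
\begin{equation}\label{eq:Magnus}
 \Omega'(t)=A(t)+\sum_{J\neq\emptyset}n_JP_J(\Omega(t);A(t))
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item $H$ is any unital algebra, $A,\Omega\in H[[t]]$, $\Omega(0)=0$, and
 $X:=\exp_l(\Omega)$ satisfies $X'=XA$.
\item $\Omega(t)=\log_l(\exp_l(x)\exp_l(ty))$ and
\[
 A(t)=y-\Phi(\exp_l(x);\exp_l(ty);y)
 :=y-\sum_{i,j\geq1}\frac{t^j}{i!\,j!}\,\Phi_{i,j+1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case (2) put $X:=\exp_l(\Omega)=\exp_l(x)\exp_l(ty)$. Multiplying
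\eqref{eq:shift} by $t^n/(m!\,n!)$ and summing, we get $X'=XA$ here too.

In both cases $\Omega$ has positive order, in $t$ for (1) and in $x,y$ for (2).
So we may substitute $\Omega,\Omega'$ for $x,y$ in Lemma~\ref{lem:dexp}, which
gives $X'=X\,T_\Omega(\Omega')$. Since $X-1$ has positive order, left
multiplication by $X$ is injective. Therefore $T_\Omega(\Omega')=A$, and
\eqref{eq:inverse} gives \eqref{eq:Magnus}.
\end{proof}

In the arXiv version of \cite[Proposition~3.9]{MPS} the factor $n_J$ is missing
from the second sum; the proof given there yields the statement above.

\end{document}
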